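# A short proof of the classification of ω-categorical monadically stable structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodor classified the ω-categorical monadically stable structures by refining a structure theorem of Lachlan. We prove his classification, including the explicit form of the automorphism groups and their stratification by Morley rank, from textbook stability theory alone. The key point is that the automorphisms preserving all strong types form exactly a finite product of wreath products. Lachlan's theorem is not used, and we recover it at the end.

## 1. Introduction

Apart from monster models, structures are nonempty and countable, possibly finite, in countable relational languages. A structure is *monadically stable* if all its expansions by unary predicates are stable. Let $\mathcal M$ be the class of ω-categorical monadically stable structures. For an ω-categorical structure, by Löwenheim–Skolem, it makes no difference whether we expand the structure itself or arbitrary models of its theory.

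Reducts are first-order reducts, and the *index* of a reduct $M'$ of $M$ is $[\operatorname{Aut}M':\operatorname{Aut}M]$. Clearly $\mathcal M$ is closed under reducts. In a *finite disjoint union*, each summand is named by a unary predicate. In *infinitely many copies* of a structure, the relation "lies in the same copy" is named.

**Theorem A** (Bodor [2, Theorem 1.2]). *$\mathcal M$ is the smallest class that contains the one-element pure set and is closed under isomorphisms, finite disjoint unions, infinitely many copies, and finite index reducts.*

The second form of the classification describes the groups explicitly. Let $Y=Y_0\sqcup\dots\sqcup Y_k$, where $k\ge0$, the set $Y_0$ is finite, and the other $Y_i$ are nonempty. Given $N_i\le\operatorname{Sym}(Y_i)$ for $1\le i\le k$, put

$$N=1_{Y_0}\times\prod_{i=1}^k N_i,\qquad W=1_{Y_0\times\{0\}}\times\prod_{i=1}^k\bigl(N_i\wr \operatorname{Sym}(\omega)\bigr).$$

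The group $N$ acts on $Y$, and $W$ acts on $\Omega=(Y_0\times\{0\})\cup\bigcup_{i\ge1}(Y_i\times\omega)$.

Call $h\in\operatorname{Sym}(Y)$ *admissible* if it preserves $Y_0$ and permutes the sets $Y_1,\dots,Y_k$. It then acts on $\Omega$ by $h^*(y,n)=(hy,n)$. If $N\trianglelefteq H\le\operatorname{Sym}(Y)$ and $H$ preserves $Y_0$, put

$$\mathcal G(H;N_1,\dots,N_k)=\{h^*w: h\in H\text{ admissible},\ w\in W\}.$$

Each such $h^*$ normalises $W$, so this is a group containing $W$ with index at most $[H:N]$.

This is Bodor's group. He describes its elements as the permutations $\sigma$ that preserve $Y_0\times\{0\}$, permute the sets $Y_i\times\omega$ and the sets $Y_i\times\{n\}$, and satisfy one further condition: the permutations of $Y$ obtained by reading $\sigma$ on one copy of each $Y_i$ all lie in a single coset $hN\subseteq H$. This says precisely that $(h^*)^{-1}\sigma\in W$.

Let $\mathcal H'_0$ be the class of permutation groups on finite sets. For $n\geq1$, let $\mathcal H'_n$ consist of the groups isomorphic, as permutation groups, to some $\mathcal G(H;N_1,\dots,N_k)$ with $H,N_1,\dots,N_k\in\mathcal H'_{n-1}$.

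**Theorem B** (Bodor [2, Theorem 1.1 and Section 3]). *An ω-categorical structure $M$ is monadically stable if and only if $\operatorname{Aut}M\in\bigcup_n\mathcal H'_n$. More precisely, $\mathcal H'_n$ is the class of automorphism groups of the members of $\mathcal M$ of Morley rank at most $n$.*

### Previous work

Baldwin and Shelah [1] showed that forking in a monadically stable theory is totally trivial and is transitive on singletons. They used its classes to decompose models. Lachlan [7] obtained a canonical recursive decomposition in the ω-categorical case; we follow the account of his results in [2].

Bodor's proof assumes Lachlan's decomposition and rank computation, and adds about twenty lemmas on permutation groups. These find topological generators for the groups $\mathcal G$, analyse their closed normal subgroups, and construct a lifting of $\operatorname{Sym}(\omega)$ by successive approximation. Later work uses the classification [4] and treats a larger class [3]. I know of no simpler proof in the literature.

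### What is new

The theorems are Bodor's; the contribution is the proof in Sections 3–6. We first determine the normal subgroup $G^\circ$ of $G=\operatorname{Aut}M$ that preserves all strong types. This gives three simplifications.

1. Stationarity shows at once that $G^\circ=W$, so there is no lifting problem.
2. The subgroup $W$ is normal by definition, and one conjugation then gives the form of $G$.
3. One induction, on the number of orbits on pairs, shows both that the decomposition terminates and that $G/G^\circ$ is finite. It needs no rank theory or analysis of normal subgroups.

Lemma 2 and Lemma 3(a) are due to Baldwin and Shelah [1, Lemma 4.2.6]; see [5, 6] for the formulation as a dichotomy and for generalisations. We include short proofs, based on their coding idea, so that no result about monadic stability is assumed.

Section 7 is not needed for Theorems A and B. It derives Lachlan's characterisation and Bodor's theorem that members of $\mathcal M$ have finitely many reducts.

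## 2. Standard facts

We use the following textbook material [8, 9].

**ω-categoricity.** A structure $M$ is ω-categorical exactly when $\operatorname{Aut}M$ is *oligomorphic*, that is, has finitely many orbits on each $M^m$. In that case $M$ is saturated and its types over $\emptyset$ are isolated. A relation is definable over a finite set exactly when the pointwise stabiliser of that set preserves it. The closed supergroups of $\operatorname{Aut}M$ correspond to the reducts of $M$ up to interdefinability.

**Forking.** Finite tuples have the same *strong type*, written $a\approx a'$, if they are equivalent under every $\emptyset$-definable equivalence relation with finitely many classes. In particular they have the same type. Write $A\downarrow_C B$ for forking independence, omitting $C$ when it is empty. In the monster model of a stable theory the following hold.

- **(F1)** Independence is invariant under automorphisms, is symmetric, and has finite character. Moreover, $A\downarrow_C BD$ if and only if $A\downarrow_C B$ and $A\downarrow_{CB}D$.
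- **(F2)** Elements of $\operatorname{acl}(\emptyset)$ are independent from everything. Any other element $a$ satisfies $a\not\downarrow a$.
- **(F3)** *Extension.* Given $a,B,C$, some $a'$ with the same type as $a$ over $C$ satisfies $a'\downarrow_C B$. If $C=\emptyset$, we may take $a'\approx a$.
- **(F4)** *Stationarity.* If $a\approx a'$, $b\approx b'$, $a\downarrow b$ and $a'\downarrow b'$, then $ab\approx a'b'$.

By (F1), if each term of a sequence is independent from its predecessors, then each term is independent from all the other terms together.

Let $M$ be ω-categorical and $G=\operatorname{Aut}M$. A map $f$ between subsets of $M$ is *strong* if $fa\approx a$ for every finite tuple $a$ from its domain. The strong permutations of $M$ form a closed subgroup $G^\circ$ of $G$. It is normal because $G$ permutes the strong types.

**Lemma 1.** *There are finitely many strong types in $M^m$, and they are the orbits of $G^\circ$.*

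*Proof.* There are only finitely many $\emptyset$-definable equivalence relations on $M^m$, which gives the first claim.

Assign to $a\in M^m$ the set of strong types of the tuples $ac$ with $c\in M$. Having the same assigned set is a $G$-invariant, hence $\emptyset$-definable, equivalence relation with finitely many classes. So if $a\approx a'$, then for each $c$ there is $c'$ with $ac\approx a'c'$. Back-and-forth now gives a strong permutation taking $a$ to $a'$. ∎

## 3. Cells

Throughout Sections 3 and 4, let $M\in\mathcal M$ and $G=\operatorname{Aut}M$. Let $K$ be the finite set $\operatorname{acl}(\emptyset)\subseteq M$.

**Lemma 2.** *If $a\downarrow b$ are finite tuples and $c$ is a single element, then $ac\downarrow b$ or $a\downarrow bc$.*

*Proof.* Suppose both fail. In the monster model choose $a_0,b_0,a_1,b_1,\dots$, each independent from its predecessors, with $a_i\approx a$ and $b_j\approx b$. Let $I$ be their union. By (F4), each $a_ib_j$ has the type of $ab$. By (F3), choose $c_{ij}$ such that

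$$\operatorname{tp}(a_ib_jc_{ij})=\operatorname{tp}(abc)\qquad\text{and}\qquad c_{ij}\downarrow_{a_ib_j}I.$$

If $p\ne i$, then for every $q$ we have $a_p\downarrow a_ib_jb_q$ and $a_p\downarrow_{a_ib_jb_q}c_{ij}$, so $a_p\downarrow b_qc_{ij}$. Symmetrically, if $q\ne j$, then $a_pc_{ij}\downarrow b_q$ for every $p$. Hence a formula $\varphi$ isolating $\operatorname{tp}(abc)$ holds of $(a_p,b_q,c_{ij})$ exactly when $(p,q)=(i,j)$.

Now name the set $P=\{c_{ij}:i\le j\}$. The formula $\exists z\,(P(z)\wedge\varphi(a_p,b_q,z))$ holds exactly when $p\le q$. This contradicts monadic stability. ∎

**Lemma 3.** *The relation $a\not\downarrow b$ is a $G$-invariant equivalence relation on $M\setminus K$. Its classes, which we call cells, have the following properties.*

- *(a) Every cell $C$ satisfies $C\downarrow M\setminus C$.*
- *(b) Every cell has an infinite orbit under $G^\circ$.*
- *(c) A permutation of $M$ lies in $G^\circ$ if and only if it fixes $K$ pointwise, permutes the cells, and is strong on each cell.*

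*Proof.* Invariance, symmetry and reflexivity come from (F1) and (F2). If $a\downarrow b$, then Lemma 2 gives $c\downarrow b$ or $a\downarrow c$ for every $c$. This is transitivity.

(a) Fix $a\in C$. We first show by induction that $a\downarrow B$ for every finite $B\subseteq M\setminus C$. Suppose $a\downarrow B$ and $c\notin C$. Lemma 2 gives $a\downarrow Bc$ or $ac\downarrow B$. In the second case $a\downarrow_cB$, and together with $a\downarrow c$ this again gives $a\downarrow Bc$.

Now fix $B$ and add elements of $C$ to the left side one at a time. If $a\in A$, $A\downarrow B$ and $c\in C$, then $A\downarrow Bc$ is impossible because $a\not\downarrow c$. So $Ac\downarrow B$ by Lemma 2. Finite character completes the proof.

(b) Let $a\in C$, and let $a_1,\dots,a_r$ represent any finitely many cells. By (F3) and saturation, some $a'\approx a$ in $M$ is independent from $a_1\dots a_r$. By Lemma 1, $a'=ga$ for some $g\in G^\circ$. Then $gC$ is none of the given cells.

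(c) The conditions are necessary, since the partition into $M\setminus K$ and the singletons of $K$ is finite and $\emptyset$-definable.

Conversely, let $g$ satisfy them. After reordering, any finite tuple has the form $a_0a_1\dots a_r$, where $a_0$ is a tuple from $K$ and $a_1,\dots,a_r$ are tuples from distinct cells. By (a), $a_j\downarrow a_0\dots a_{j-1}$, and the same holds for the images under $g$. Since $ga_j\approx a_j$ for every $j$, repeated use of (F4) gives $g(a_0\dots a_r)\approx a_0\dots a_r$. ∎

## 4. The decomposition

**Proposition 4.** *There are cells $Y_1,\dots,Y_k$ with the following property. Put $Y_0=K$, and let $N_i$ be the group of strong permutations of $Y_i$. Then $M$ can be identified with $\Omega$, with $y=(y,0)$ for $y\in Y$, so that*

$$G^\circ=W,\qquad G=\mathcal G(H;N_1,\dots,N_k),\qquad G/G^\circ\cong H/N,$$

*where $H=\{h\text{ admissible}:h^*\in G\}$.*

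*Proof.* By Lemma 1, $G^\circ$ has finitely many orbits on cells. Choose representatives $Y_1,\dots,Y_k$. By Lemma 3(b), we can list the orbit of $Y_i$ without repetition as $g_{i,n}Y_i$ for $n\in\omega$, where $g_{i,n}\in G^\circ$ and $g_{i,0}=1$. Identify $g_{i,n}y$ with $(y,n)$, and $K$ with $Y_0\times\{0\}$.

The maps $g_{i,n}$ are strong. So a bijection $(y,n)\mapsto(\nu y,m)$ from $Y_i\times\{n\}$ to $Y_i\times\{m\}$ is strong exactly when $\nu\in N_i$. Since $G^\circ$ preserves each $Y_i\times\omega$, Lemma 3(c) now says that $G^\circ=W$.

Let $g\in G$. It preserves $K$, permutes the cells, and normalises $W$, so it permutes the sets $Y_i\times\omega$. After multiplying $g$ by an element of $W$, we may assume that it preserves second coordinates. Thus $g(y,n)=(h_ny,n)$, where the $h_n$ are admissible and are all taken to agree with $g$ on $Y_0$.

For $n>0$, let $t\in W$ exchange $(y,0)$ and $(y,n)$ for all $y\in Y\setminus Y_0$. For these $y$,

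$$g^{-1}tg\,(y,0)=(h_n^{-1}h_0y,\,n).$$

Since $g^{-1}tg\in W$, we get $h_n^{-1}h_0\in N$. As this holds for every $n$, we have $g\in h_0^*W$, and in particular $h_0\in H$.

So the homomorphism $H\to G/W$ given by $h\mapsto h^*W$ is onto. Its kernel is $N$, and the remaining assertions follow. ∎

A nonempty set $C\subseteq M$ is a *block* if each $gC$, for $g\in G$, equals $C$ or is disjoint from it. Every cell is a block different from $M$. Let $M_C$ be the structure on $C$ whose relations are the restrictions of the $\emptyset$-definable relations of $M$.

**Lemma 5.** *Let $C\ne M$ be a block and $A=\operatorname{Aut}M_C$. Then $M_C\in\mathcal M$, and $A$ has fewer orbits on pairs than $G$. The group $N_C$ of permutations of $C$ that are strong in $M$ satisfies $A^\circ\le N_C\le A$.*

*Proof.* An element of $G$ taking one nonempty tuple from $C$ to another preserves $C$, and so restricts to an element of $A$. Hence the number of $A$-orbits on $C^m$ is at most the number of $G$-orbits meeting $C^m$. In particular, $M_C$ is ω-categorical. The $G$-orbit of a pair in $C\times(M\setminus C)$ misses $C^2$, so the number of orbits on pairs drops.

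Every unary expansion of $M_C$ is definable in a unary expansion of $M$, and is therefore stable.

Strong maps preserve types, so $N_C\le A$. A $\emptyset$-definable equivalence relation on $M^m$ with finitely many classes restricts to such a relation in $M_C$, so $A^\circ\le N_C$. ∎

Let $\mathcal C$ be the smallest class of permutation groups that contains the trivial group on one point and is closed under isomorphisms, finite direct products, wreath products with $\operatorname{Sym}(\omega)$, and finite index supergroups.

**Proposition 6.** *$G^\circ\in\mathcal C$ and $[G:G^\circ]<\infty$. In particular, $G\in\mathcal C$.*

*Proof.* We use induction on the number of orbits of $G$ on pairs. Apply Proposition 4 and put $A_i=\operatorname{Aut}M_{Y_i}$ for $1\le i\le k$. (If $M$ is finite, then $k=0$.)

By Lemma 5 and the induction hypothesis, $A_i^\circ\in\mathcal C$ and $[A_i:A_i^\circ]<\infty$. Since $A_i^\circ\le N_i\le A_i$, we get $N_i\in\mathcal C$ and $[A_i:N_i]<\infty$. Hence $G^\circ=W\in\mathcal C$.

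The elements of $H$ that fix $Y_0$ pointwise and each $Y_i$ setwise form a subgroup $H_1$ of finite index. We have

$$N\le H_1\le 1_{Y_0}\times A_1\times\dots\times A_k.$$

So $[H_1:N]$ is finite, and therefore so is $G/G^\circ\cong H/N$. ∎

## 5. Proof of Theorem A

Let $\mathcal S$ be the class generated as in Theorem A. The operations defining $\mathcal C$ preserve being closed and oligomorphic, and they correspond under $\operatorname{Aut}$ to the operations defining $\mathcal S$. Two ω-categorical structures with the same automorphism group are index one reducts of each other. Hence $M\in\mathcal S$ if and only if $\operatorname{Aut}M\in\mathcal C$.

Proposition 6 now gives $\mathcal M\subseteq\mathcal S$. It remains to show that the members of $\mathcal S$ are monadically stable.

Call a structure *layered* if its relations are unary predicates and a finite chain of equivalence relations $E_0\supseteq\dots\supseteq E_n$, where $E_0$ is universal and $E_n$ is equality.

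Every member of $\mathcal S$ is a reduct of a layered structure. Indeed, this property holds for one point and passes to reducts. For unions and copies, pad the chains to a common length, take their union level by level, and add a new universal relation on top. For a finite union, also name the summands. The old definitions still work once their quantifiers are relativised to a summand.

Unary expansions of layered structures are layered. So it suffices to prove that layered structures are stable.

Let $B$ be a nonempty small subset of a monster model of such a structure. For $b\notin B$, choose $a\in B$ and $j$ with $b\,E_j\,a$ and $j$ as large as possible. We claim that $j$, $a$ and $\operatorname{tp}(ab)$ determine $\operatorname{tp}(b/B)$.

Suppose $b'$ has the same data, and take an automorphism $g$ with $ga=a$ and $gb=b'$. The $E_{j+1}$-classes $D$ of $b$ and $D'$ of $b'$ are disjoint from $B$ and lie in one $E_j$-class. Act by $g$ on $D$, by $g^{-1}$ on $D'$ if $D'\ne D$, and trivially elsewhere. This is an automorphism fixing $B$ pointwise and taking $b$ to $b'$, which proves the claim.

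There are therefore at most $|B|+2^{\aleph_0}$ one-types over $B$, so the theory is stable. ∎

Thus $\mathcal C$ is exactly the class of automorphism groups of members of $\mathcal M$. In particular, it is closed under closed supergroups.

## 6. Proof of Theorem B

**Lemma 7.** *Every $N\le\operatorname{Sym}(Y)$ in $\mathcal C$ has finite index in its normaliser in $\operatorname{Sym}(Y)$.*

*Proof.* The normaliser $A$ of the closed group $N$ is closed, so $A\in\mathcal C$. For each $m$, it permutes the finitely many $N$-orbits on $Y^m$, so $A^\circ$ preserves each of them. Since $N$ is closed, $A^\circ\le N$. Now apply Proposition 6. ∎

For a closed oligomorphic group $G=\operatorname{Aut}M$, let $\operatorname{rk}G$ be the Morley rank of $M$. By saturation, it can be computed from the subsets of $M$ definable with parameters in $M$. These are the subsets whose setwise stabiliser in $G$ is open. Recall that a definable set has rank at least $r+1$ when it contains infinitely many disjoint definable sets of rank at least $r$.

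**Lemma 8.** *For closed oligomorphic groups of finite rank:*

- *(a) passing to a finite index supergroup preserves the rank;*
- *(b) the rank of a finite direct product is the maximum of the ranks of its factors;*
- *(c) $\operatorname{rk}(N\wr\operatorname{Sym}(\omega))=\operatorname{rk}N+1$.*

*Consequently, every group in $\mathcal C$ has finite rank.*

*Proof.* (a) A closed subgroup of finite index is open, so the two groups have the same definable sets.

(b) The definable sets are the unions of definable sets of the factors.

(c) Let $N$ act on $Y$ and have rank $r$. The definable subsets of $Y\times\{n\}$ are the copies of those of $Y$. So each $Y\times\{n\}$ has rank $r$, and $Y\times\omega$ has rank at least $r+1$.

Let $O$ be one of the finitely many $N$-orbits on $Y$. A definable subset of $O\times\omega$ is preserved by the pointwise stabiliser of $Y\times F$ for some finite $F\subseteq\omega$. Hence it either lies in $Y\times F$, and has rank at most $r$, or contains $O\times(\omega\setminus F)$. Any two sets of the second kind meet. So $O\times\omega$ has rank at most $r+1$. ∎

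To prove Theorem B, it remains to show that

$$\mathcal H'_n=\{G\in\mathcal C:\operatorname{rk}G\le n\}.$$

For $n=0$, both sides consist of the groups on finite sets. Let $n\ge1$ and assume the equality for $n-1$.

Suppose $G\in\mathcal C$ has rank at most $n$. Propositions 4 and 6 give $G=\mathcal G(H;N_1,\dots,N_k)$, with $N_i\in\mathcal C$ and $[G:W]=[H:N]<\infty$. In particular, $H\in\mathcal C$. By Lemma 8, $\operatorname{rk}W\le n$, so $\operatorname{rk}N_i\le n-1$ and $\operatorname{rk}H=\operatorname{rk}N\le n-1$. Thus $H,N_1,\dots,N_k\in\mathcal H'_{n-1}$, and $G\in\mathcal H'_n$.

Conversely, let $G=\mathcal G(H;N_1,\dots,N_k)$ with all $N_i\in\mathcal H'_{n-1}$. Then $N,W\in\mathcal C$ and $\operatorname{rk}W\le n$. By Lemma 7, $[G:W]\le[H:N]<\infty$. So $G\in\mathcal C$ and $\operatorname{rk}G\le n$. ∎

## 7. Two further consequences

### Lachlan's characterisation

We use the terminology of [2]. An *ω-partition* of $G\le\operatorname{Sym}(X)$ consists of a finite invariant set $K$ and invariant equivalence relations $\Delta\subseteq\nabla$ on $X\setminus K$, such that:

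- $\nabla$ has finitely many classes, each a union of $\aleph_0$ many $\Delta$-classes;
- for each $\nabla$-class $Z$, the elements of $G$ supported in $Z$ induce all of $\operatorname{Sym}(Z/\Delta)$.

The *component* at a $\Delta$-class $C$ is the group induced on $C$ by the elements of $G$ supported in $C$. Put $\mathcal H_{-1}=\emptyset$, and let $\mathcal H_n$ consist of the closed groups that have an ω-partition with all components in $\mathcal H_{n-1}$.

Bodor proves the following equality and combines it with Lachlan's theorem to obtain Theorem B. Here it combines with Theorem B to give Lachlan's theorem: $\mathcal H_n$ is the class of automorphism groups of members of $\mathcal M$ of rank at most $n$.

**Corollary 9.** *$\mathcal H_n=\mathcal H'_n$ for all $n\ge0$.*

*Proof.* We use induction on $n$, the case $n=0$ being clear.

A group $\mathcal G(H;N_1,\dots,N_k)\in\mathcal H'_n$ is closed, and the sets $Y_0\times\{0\}$, $Y_i\times\omega$ and $Y_i\times\{m\}$ give an ω-partition. If $h^*w$ is supported in one $\Delta$-class, then it is trivial on some copy of each $Y_i$, so $h\in N$. The components are therefore the $N_i$. This proves $\mathcal H'_n\subseteq\mathcal H_n$.

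Now let $G\in\mathcal H_n$. Fix a $\nabla$-class $Z$ with $\Delta$-classes $C_0,C_1,\dots$. Their components are conjugate and lie in $\mathcal H'_{n-1}$. Since $G$ is closed, it contains their full direct product $P$. By Lemma 7, they have a common finite index $e$ in their normalisers.

Given an $(e+1)$-cycle on the classes $C_j$, take $g\in G$ supported in $Z$ and inducing its inverse. Then $g^e$ induces the given cycle, and acts on every other $C_j$ by an element of its component. Multiplying by an element of $P$, we obtain a lift of the cycle supported in its $e+1$ classes.

Choose two such lifts $s,t$ whose cycles share only $C_0$, with $sC_0=C_1$ and $tC_0=C_2$. By the classical commutator calculation, $sts^{-1}t^{-1}$ is the product of the 3-cycles $(y\ \ sy\ \ ty)$ over $y\in C_0$.

Put $d_2=1$. For $j>2$, choose a lift $d_j$ that fixes $C_0\cup C_1$ pointwise and takes $C_2$ to $C_j$. For $y\in C_0$, identify $y$, $sy$ and $d_jty$ with $(y,0)$, $(y,1)$ and $(y,j)$. The conjugates of the commutator by the $d_j$ are now the 3-cycles $(0\ 1\ j)$ acting on the second coordinate. These generate a dense subgroup of $\operatorname{Sym}(\omega)$.

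So $G$ contains the wreath product of the component at $C_0$ with $\operatorname{Sym}(\omega)$, supported in $Z$. Doing this for every $Z$ shows that $G$ is a closed supergroup of some $W\in\mathcal C$ of rank at most $n$. Reducts do not increase rank, so $G\in\mathcal H'_n$ by Theorem B. ∎

### Thomas' conjecture for $\mathcal M$

**Corollary 10** (Bodor [2, Section 5]). *Every $M\in\mathcal M$ has finitely many reducts up to interdefinability.*

*Proof.* We use induction on the number of orbits of $G=\operatorname{Aut}M$ on pairs. Let $M'$ be a reduct and $\Gamma=\operatorname{Aut}M'$. The group $\Gamma$ lies between $\Gamma^\circ\in\mathcal C$ and its normaliser. By Lemma 7, it suffices to show that there are finitely many possibilities for $\Gamma^\circ$.

The cells of $M'$ are the classes of a $G$-invariant binary relation. There are finitely many such relations, so fix one. Choose representatives $C_1,\dots,C_r$ of the $G^\circ$-orbits on its classes. Let $S_{ij}$ be the set of bijections $C_i\to C_j$ that are strong in $M'$. Since $G^\circ\le\Gamma^\circ$, Lemma 3(c) shows that the sets $S_{ij}$ determine $\Gamma^\circ$.

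Each $C_i$ is a proper block for $G$, and $M'_{C_i}$ is a reduct of $M_{C_i}$. By Lemma 5 and induction, there are finitely many possibilities for $A_i=\operatorname{Aut}M'_{C_i}$. As $A_i^\circ\le S_{ii}\le A_i$, Proposition 6 leaves finitely many possibilities for $S_{ii}$, all in $\mathcal C$.

Finally, a nonempty $S_{ij}$ is a coset $fS_{ii}$ with $fS_{ii}f^{-1}=S_{jj}$. The bijections $f$ satisfying this equation form one coset of the normaliser of $S_{ii}$. By Lemma 7, there are finitely many possibilities for $S_{ij}$. ∎

Bodor's result on finite boundedness [2, Section 4] uses the classification only through Theorem A. We do not reprove it here.
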